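\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\fj{{\mathfrak j}}
\def\fk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\fp{{\mathfrak p}}
\def\fs{{\mathfrak s}}
\def\cT{{\mathcal T}}
\def\cP{{\mathcal P}}
\def\ad{\mathop{\rm ad}\nolimits}
\def\GL{\mathop{\rm GL}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Affine rigidity of pseudoconvex tubes]{Affine rigidity of pseudoconvex\\ tube hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaev proved that a CR-flat 2-nondegenerate tube hypersurface of Levi rank 1 in $\CC^3$ is affinely equivalent to a piece of the tube over the future light cone. We remove the assumptions on curvature, dimension and Levi rank. A germ of a smooth pseudoconvex tube hypersurface in $\CC^n$ without cylindrical pieces is shown to be determined up to affine equivalence by its CR-structure if and only if its base cannot be written as $F(x_1-\psi(x_2),x_3,\dots,x_n)=0$ with $\psi$ of one of six elementary types. For such tubes of Levi rank 1 with $n\ge3$, every CR-isomorphism is itself affine, the light cone being the only exception. We also prove affine rigidity for the tubes over all cones without cylindrical pieces, whatever the signature of the Levi form.
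\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about \emph{tube hypersurfaces} $M=S+i\RR^n\subset\CC^n$, $n\ge2$, where the \emph{base} $S$ is a connected hypersurface in $\RR^n$. Hypersurfaces and CR-maps are of class $C^\infty$, and we write $z=x+iy$. The transformations
\begin{equation}\label{aff}
z\mapsto Az+b,\qquad A\in\GL_n(\RR),\quad b\in\CC^n,
\end{equation}
take tubes to tubes, and two tubes or germs of tubes related in this way are called \emph{affinely equivalent}. They are then also CR-equivalent. The converse is the subject of the following question (see \cite{I2}, \cite{Me}):
\begin{itemize}
\item[$(*)$] Which tube hypersurfaces are determined up to affine equivalence by their CR-structure?
\end{itemize}
We say that $M$ is \emph{affinely rigid at} $p$ if every germ $(M',p')$ of a tube hypersurface that is CR-equivalent to $(M,p)$ is affinely equivalent to $(M,p)$.

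Tubes locally equivalent to a Levi nondegenerate quadric are not rigid, and their affine classification is a rich subject (see \cite{DY}, \cite{I1}, \cite{FK3}). Isaev \cite{I2} found the opposite behavior in the class ${\mathfrak C}_{2,1}$ of 2-nondegenerate hypersurfaces of constant Levi rank 1 in $\CC^3$. He showed that every tube in this class with vanishing CR-curvature is affinely equivalent to an open subset of
$$
M_0:=\{z\in\CC^3\mid x_1^2+x_2^2=x_3^2,\ x_3>0\}.
$$
Since vanishing of the curvature means local CR-equivalence to $M_0$ (see \cite{IZ}), this amounts to the rigidity of $M_0$. Other proofs appear in \cite{I3}, \cite{Me}.

The further results on $(*)$ known to us concern low dimensions or special families. For $n=2$ see \cite{Lo}, \cite{Ko}. Fels and Kaup \cite{FK1} proved that the tubes in ${\mathfrak C}_{2,1}$ over affinely inequivalent homogeneous surfaces are locally CR-inequivalent. They also showed that CR-equivalences between minimal finitely nondegenerate tubes over analytic cones are rational. Homogeneous strictly pseudoconvex tubes in $\CC^3$ are compared in \cite{KL}, and 3-nondegenerate tubes in $\CC^4$ built from projective curves are studied in \cite{KrS}. For the parallel problem for tube domains see \cite{Ma}, \cite{KS}, \cite{Sh1}, \cite{Sh2}.

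Our aim is to answer $(*)$ for \emph{pseudoconvex} tubes, that is, for tubes with locally convex base. Call $M$ \emph{nowhere cylindrical} if no nonzero constant vector is tangent to $S$ along a nonempty open subset. This only excludes pieces that are products with $\CC$, and it holds for all finitely nondegenerate tubes. For $\beta,\kappa\in\RR$ let $\psi=\psi_{\beta,\kappa}$ be the solution of
\begin{equation}\label{psi}
\psi''=1+\beta\psi'+\kappa(\psi')^2,\qquad \psi(0)=\psi'(0)=0.
\end{equation}
Up to an affine change of the variable, a constant factor and an affine summand, these functions are
$$
t^2,\quad e^t,\quad \log t,\quad\log\cos t,\quad\log\cosh t,\quad\log\sinh t.
$$
We say that $M$ \emph{splits at} $p$ if, in some affine coordinates centered at $\Re p$, the germ of $S$ has an equation
\begin{equation}\label{split}
F\bigl(x_1-\psi_{\beta,\kappa}(x_2),x_3,\dots,x_n\bigr)=0,\qquad dF\ne0.
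\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
A pseudoconvex nowhere cylindrical tube hypersurface in $\CC^n$ is affinely rigid at a point if and only if it does not split at that point.
\end{theorem}

Neither analyticity nor constancy of the Levi rank is assumed. For Levi rank 1 we can also describe the maps.

\begin{theorem}\label{rankone}
Let $M\subset\CC^n$, $n\ge3$, be a nowhere cylindrical tube hypersurface of constant Levi rank $1$. Then $M$ is affinely rigid at every point. Moreover, every CR-isomorphism of $M$ onto a tube hypersurface $M'$ has the form \eqref{aff}, unless $n=3$ and both $M$ and $M'$ are affinely equivalent to open subsets of $M_0$.
\end{theorem}

In particular, every tube in ${\mathfrak C}_{2,1}$ is rigid, regardless of its curvature. No other Levi rank forces rigidity (Remark \ref{ranks}), and pseudoconvexity cannot be omitted from Theorem \ref{main} (Remark \ref{indefinite}). For cones, however, it is not needed.

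\begin{theorem}\label{cones}
Let $M=S+i\RR^n$ be a nowhere cylindrical tube hypersurface, and suppose that for some $o\in\RR^n$ the vector field $x-o$ is tangent to $S$. Then $M$ is affinely rigid at every point.
\end{theorem}

Each of the three theorems contains the rigidity of $M_0$. The proofs do not use CR-curvature. Following \cite{FK2}, we regard tube realizations as abelian subalgebras of the Lie algebra of infinitesimal CR-automorphisms. We show that the subalgebra of translations has only trivial small deformations and that every other realization degenerates to a conjugate of it.

Section \ref{prelim} contains the preliminaries. In Section \ref{deform} we set up the deformation argument and deduce Theorem \ref{cones}. Section \ref{fields} relates splitting to infinitesimal automorphisms. Theorems \ref{main} and \ref{rankone} are proved in Sections \ref{proofmain} and \ref{proofrank}.

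\section{Preliminaries}\label{prelim}

From now on $M$ is nowhere cylindrical and $p=0$. We shrink $S$ around $0$ when necessary. Note that no open piece of $S$ lies in a hyperplane. Let $r$ be a defining function of $S$, put $\xi:=dr$, and let $h$ be the restriction of the Hessian of $r$ to $TS$. We extend $\xi$ and $h$ complex-linearly, so that the Levi form is a multiple of $h(u,\bar u)$. Vector fields are regarded as $\CC^n$-valued functions, with $[X,Y]=Y'X-X'Y$. Let $\fg$ be the Lie algebra of germs at $0$ of smooth infinitesimal CR-automorphisms of $M$. Its elements are the CR-functions $X$ with values in $\CC^n$ that satisfy $\Re\xi(X)=0$ on $M$.

\begin{lemma}\label{finite}
The algebra $\fg$ is finite-dimensional, and its elements extend to entire holomorphic vector fields.
\end{lemma}

\begin{proof}
Consider the spans of the derivatives of $\xi|_S$ of order at most $k$, for $k=0,\dots,n$. On a dense open set they have locally constant dimensions, and there they stabilize at a locally constant space of covectors. The annihilator of this space is tangent to $S$, hence zero. Thus $M$ is finitely nondegenerate on a dense open set. By \cite[Theorem 3]{Eb}, at a finitely nondegenerate point $q$ the germs of smooth infinitesimal CR-automorphisms form a space of dimension bounded in terms of $n$.

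The operators $\partial/\partial y_j$ act on this space. So each of its elements is a finite sum $\sum c_\alpha(x)E_\alpha(z)$, where the $E_\alpha$ are distinct functions of the form $z^me^{\lambda(z)}$ with $\lambda$ linear. The CR-equations force the $c_\alpha$ to be constant.

Next, $M$ contains no germ of a complex hypersurface, since the translates of such a germ would fill a Levi flat open subset. By \cite{Tr}, near every point a CR-function on $M$ extends holomorphically to at least one side. It therefore vanishes on a connected open subset of $M$ once it vanishes near one point of that subset. Choosing $q$ close to $0$, we see that finitely many independent elements of $\fg$ extend to entire fields and remain independent at $q$. The lemma follows.
\end{proof}

We may now assume that all elements of $\fg$ are tangent to the whole of $M$. The proof also shows that a tube germ CR-equivalent to $(M,0)$ is finitely nondegenerate on a dense set, so it is again nowhere cylindrical.

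Let $\fa:=i\RR^n$. This is the set of all constant fields in $\fg$. Put $\fk:=\{X\in\fg\mid X(0)=0\}$, and let $K\subset G$ be the groups generated by $\exp(\ad\fk)$ and $\exp(\ad\fg)$, respectively. Elements of $K$ are induced by automorphisms of the germ $(M,0)$. Let $\cT$ be the set of $n$-dimensional abelian subalgebras of $\fg$, a compact subset of a Grassmannian. For $\fb\in\cT$ with basis $B_1,\dots,B_n$ put
$$
\Delta_\fb(z):=\det(B_1(z),\dots,B_n(z)),
$$
which is defined up to a real factor. Set $\cT_0:=\{\fb\in\cT\mid\Delta_\fb(0)\ne0\}$. The next lemma is a smooth version of part of the correspondence in \cite{FK2}.

\begin{lemma}\label{real}
A CR-isomorphism $f$ of $(M,0)$ onto a tube germ $(M',p')$ extends biholomorphically, and $\fb:=f^*(i\RR^n)$ belongs to $\cT_0$. Every element of $\cT_0$ arises in this way. If $\fb=\fa$, then $f$ has the form \eqref{aff}. If $\cT_0=K\fa$, then $M$ is affinely rigid at $0$.
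\end{lemma}

\begin{proof}
The complex-linear extension of $df(0)$ is invertible, so $\fb\in\cT_0$. For any $\fb\in\cT_0$ with basis $B_j$ there are holomorphic coordinates $w$ with $B_j=i\partial/\partial w_j$, and in these coordinates $M$ is a tube germ. If $B_j=f^*(i\partial/\partial z_j)$, then the CR-function $f-w$ is annihilated by all $B_j$, so it is constant. When $\fb=\fa$, the map $w$ has the form \eqref{aff}. Finally, if $\fb\in K\fa$, we reduce to $\fb=\fa$ by composing $f$ with an automorphism of $(M,0)$.
\end{proof}

The involution $X^*(z):=\overline{X(\bar z)}$ preserves $\fg$. Hence $\fg=\fg^+\oplus\fg^-$, where the fields in $\fg^+$ have real Taylor coefficients and those in $\fg^-$ have imaginary ones. Clearly, $\fg^-\subset\fa+\fk$. If $X\in\fg$ is a polynomial of degree $d$, then $(\ad iy)^dX\in\fa$ for all $y\in\RR^n$. Therefore (cf.\ \cite{Sh1})
\begin{equation}\label{parity}
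\text{nonzero polynomial fields have odd degree in $\fg^+$ and even degree in $\fg^-$.}
\end{equation}
In particular, the affine fields in $\fg$ form the normalizer $\fa\oplus\fs$ of $\fa$, where $\fs$ is the algebra of real affine fields tangent to $S$. An element of $\fs$ is determined by its linear part. We denote the algebra of these linear parts by $\fl$.

The map $X\mapsto(X,X^*)$ identifies $\fg\otimes\CC$ with the algebra of pairs $(X,Y)$ of holomorphic fields such that $\xi(X(z)+Y(\bar z))=0$ on $M$, with componentwise bracket. Call a complex linear form $\lambda$ a \emph{weight} if the operators $\ad iy$ have a common eigenvector in $\fg\otimes\CC$ with eigenvalues $i\lambda(y)$. Such eigenvectors are precisely the nonzero pairs $(e^{\lambda(z)}v,e^{-\lambda(z)}v')$, with $v,v'\in\CC^n$, for which
\begin{equation}\label{weight}
\xi\bigl(e^{\lambda(x)}v+e^{-\lambda(x)}v'\bigr)=0\quad\text{on }S.
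\end{equation}
If $0$ is the only weight, then $\fg$ consists of polynomial fields.

\section{Deformations of abelian subalgebras}\label{deform}

In the next two lemmas we assume that $\fg$ consists of polynomial fields. Observe that a polynomial field $X$ satisfies $[\fa,X]\subset\fg$ if and only if $\Re\xi(X(x+iy))$ is independent of $y$ for $x\in S$. The first lemma uses the rigidity argument of Weil \cite{W}.

\begin{lemma}\label{open}
Suppose that the following conditions hold:
\begin{itemize}
\item[(A)] every polynomial field $X=X^*$ with $[\fa,X]\subset\fg$ is the sum of an element of $\fg$ and a real affine field;
\item[(B)] for every $\fb\in G\fa\cap\cT_0$, the algebra $\fg$ is the sum of $\fk$ and the normalizer of $\fb$.
\end{itemize}
Then $G\fa$ is open in $\cT$, and so is $K\fb$ for every $\fb\in G\fa\cap\cT_0$. In particular, every connected subset of $G\fa\cap\cT_0$ lies in a single $K$-orbit.
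\end{lemma}

\begin{proof}
Subspaces near $\fa$ are graphs of linear maps $\phi$ from $\fa$ to a fixed complement, and $\cT$ is given by the equations $[a+\phi a,b+\phi b]=0$, $a,b\in\fa$. By the implicit function theorem, $\cT$ is locally contained in a submanifold $\Sigma$ whose tangent space at $\fa$ is given by $[a,\phi b]=[b,\phi a]$.

For such $\phi$, the Poincar\'e lemma gives a polynomial field $X$ with $\phi a=[a,X]$. Both fields $X^\pm:=(X\pm X^*)/2$ satisfy $[\fa,X^\pm]\subset\fg$. As $\Re\xi(X^-)$ vanishes for $y=0$, we have $X^-\in\fg$. Applying (A) to $X^+$, we obtain $Y\in\fg$ with $\phi a\equiv[a,Y]\pmod\fa$. Thus the orbit map $g\mapsto g\fa$ is a submersion into $\Sigma$ at the identity. It follows that near $\fa$, and hence near every point of $G\fa$, the set $\cT$ is a manifold on which $\fg$ acts infinitesimally transitively. By (B), $\fk$ also acts infinitesimally transitively at the points of $G\fa\cap\cT_0$.
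\end{proof}

The second lemma allows us to keep track of the base point.

\begin{lemma}\label{path}
Let $\fb\in\cT_0$, let $g_s$ be the flow of a field in $\fs$, and let $\fb_{s,y}\in G\fb$ be the pull-back of $\fb$ under $z\mapsto g_s(z)+iy$. Then for almost every $y\in\RR^n$ one has $\fb_{s,y}\in\cT_0$ for all $s\in\RR$.
\end{lemma}

\begin{proof}
Put $x(s):=g_s(0)\in\RR^n$ and let $P$ be an irreducible factor of $\Delta_\fb$. We must show that the projection of the real-analytic set
$$
\Gamma:=\{(s,y)\mid P(x(s)+iy)=0\}
$$
to the $y$-space has measure zero. Let $D\subset\RR^n$ be the space of directions in which $P$ is constant. If $x(s)\in D$ for all $s$, the claim is clear. Otherwise the analytic curve $x(s)$ meets each coset of $D$ for at most countably many $s$.

Call $x\in\RR^n$ exceptional if $\{y\mid P(x+iy)=0\}$ has dimension $n-1$. The irreducible polynomials $P(z)$ and $P^*(2x-z)$ have the same zeros on the totally real space $x+i\RR^n$, so for exceptional $x$ they are proportional. If $x,x'$ are both exceptional, then $P(z+2x-2x')$ is proportional, and hence equal, to $P(z)$. Thus $x-x'\in D$. Consequently all fibers of $\Gamma$ over the $s$-axis have dimension at most $n-1$, and all but countably many have dimension at most $n-2$. So $\dim\Gamma\le n-1$.
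\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
The field $E:=z-o$ lies in $\fg$, and $\ad E$ multiplies fields homogeneous of degree $d$ in $z-o$ by $d-1$. By Lemma \ref{finite}, $\fg$ is therefore spanned by homogeneous polynomial fields (cf.\ \cite{Ma}, \cite{FK1}).

To check (A), we may take $X$ homogeneous of degree $d\ge2$. For $y=t(x-o)$ we have $\Re\xi(X(x+iy))=\Re(1+it)^d\,\xi(X(x))$. This is independent of $t$, so $\xi(X(x))=0$ and $X\in\fg$.

For (B), let first $\fb=\fa$. If $X\in\fg^+$ is homogeneous of degree $d$, then $d$ is odd and $(\ad io)^{d-1}X$ is an element of $\fs$ with value $\pm d!\,X(0)$ at the origin. Hence $\fg=\fk+\fa+\fs$. For any $\fb\in G\fa\cap\cT_0$ there is $E'\in\fg$ with $[b,E']=b$ for all $b\in\fb$. So the tube realization defined by $\fb$ is again conical, and the same argument applies to it.

Now let $\fb\in\cT_0$ and $g_s(z):=o+e^{-s}(z-o)$. Choose $y$ as in Lemma \ref{path} with $\Delta_\fb(o+iy)\ne0$. The fields $B_j(g_s(z)+iy)$ form a basis of $\fb_{s,y}$ and tend to independent constant fields as $s\to+\infty$. Thus $\fb_{s,y}\to\fa$. By Lemma \ref{open}, $\fb\in G\fa$ and $\fb_{0,y}\in K\fa$. Since $y$ can be taken arbitrarily small and $K\fb$ is open, we obtain $\fb\in K\fa$. Lemma \ref{real} completes the proof.
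\end{proof}

\section{Splitting fields}\label{fields}

Assume now that $M$ is pseudoconvex, and choose $r$ with $h\ge0$. If a real or complex field $Z$ is tangent to $S$, then differentiating $\xi(Z)=0$ gives
\begin{equation}\label{basic}
h(u,Z)=-\xi(Z'u),\qquad u\in TS\otimes\CC.
\end{equation}

\begin{lemma}\label{null}
Let $\lambda\ne0$ be a complex linear form and $\zeta:\CC\to\CC^n$ a nonzero solution of $\zeta''=\delta\zeta$, with $\delta$ constant. If $Z:=\zeta(\lambda(x))$ is tangent to $S$, then $\zeta(0),\zeta'(0)$ are linearly independent and $\lambda(\bar Z)\not\equiv0$ on $S$.
\end{lemma}

\begin{proof}
The restriction of $\lambda$ to $TS$ is nonzero on a dense open set. If $\zeta(0),\zeta'(0)$ were dependent, $Z$ would have a constant direction, and this direction would be tangent to $S$. If $\lambda(\bar Z)\equiv0$, then $h(\bar Z,Z)=0$ by \eqref{basic}. Since $h\ge0$, this gives $h(\cdot,Z)=0$, and \eqref{basic} yields $\xi(\zeta'(\lambda(x)))=0$. So the span of $\zeta(t),\zeta'(t)$, which does not depend on $t$, is tangent to $S$. Both conclusions are impossible.
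\end{proof}

A field $Z$ as in Lemma \ref{null} with $\lambda$, $\delta$, $\zeta(0)$, $\zeta'(0)$ real will be called a \emph{splitting field}.

\begin{lemma}\label{splitting}
Every splitting field satisfies $\lambda(\zeta(0))\ne0$. The tube $M$ splits at $0$ if and only if the germ of $S$ admits a splitting field.
\end{lemma}

\begin{proof}
Let $\sigma''=\delta\sigma$, $\sigma(0)=0$, $\sigma'(0)=1$, so that $\zeta=\sigma'\zeta(0)+\sigma\zeta'(0)$. Suppose that $\lambda(\zeta(0))=0$. By Lemma \ref{null} we can scale $\zeta$ and choose coordinates with $x_2=\lambda$, $e_1=\zeta(0)$, $e_2=\zeta'(0)$. Then $Y:=e_1+\tau(x_2)e_2$ is tangent to $S$, where $\tau:=\sigma/\sigma'$. Note that $\tau(0)=0$ and $\tau'>0$. Writing $\xi_j:=\xi(e_j)$, we have $\xi_1(0)=0$ and
$$
h(u,Y)=-\xi_2\tau'u_2,\qquad h(Y,Y)=-\xi_2\tau'\tau.
$$
In particular, $x_2\xi_2\le0$ on $S$.

\noindent{\bf Case 1:} $\xi_j(0)\ne0$ for some $j\ge3$. We may take $r=\rho\pm x_j$, where $\rho$ is a convex function of the other coordinates. The function $\xi_2=\partial\rho/\partial x_2$ is nondecreasing in $x_2$ and satisfies $x_2\xi_2\le0$. So it vanishes identically, and $e_2$ is tangent to $S$, a contradiction.

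\noindent{\bf Case 2:} $\xi(0)$ is proportional to $dx_2$. Changing the sign of $x_2$ if necessary, we may take $r=\rho-x_2$, with $\rho$ a function of the other coordinates. Then $\rho\ge0$ and $\rho(0)=0$. The Cauchy--Schwarz inequality gives $\tau'u_2^2\le\tau h(u,u)$, that is, $\tau'(\rho)\dot\rho^2\le\tau(\rho)\ddot\rho$ along every line. If $\Psi'=1/\tau$, this says that $\Psi(\rho)$ is convex on segments where $\rho>0$. But $\Psi(t)\to-\infty$ as $t\to0^+$, whereas a convex function on a bounded interval is bounded below. Hence $\rho\equiv0$, again a contradiction.

Given a splitting field, we can therefore normalize $\lambda(\zeta(0))=1$ and choose coordinates with $x_2=\lambda$, $\zeta(0)=e_2$, $\zeta'(0)=e_1-\frac\beta2e_2$. Then
\begin{equation}\label{Z}
Z=\sigma(x_2)e_1+\bigl(\sigma'-\tfrac\beta2\sigma\bigr)(x_2)e_2.
\end{equation}
For $\kappa:=\beta^2/4-\delta$ one checks from \eqref{psi} that $\psi_{\beta,\kappa}'=\sigma/(\sigma'-\frac\beta2\sigma)$. Thus \eqref{Z} is tangent to $S$ if and only if $\psi'_{\beta,\kappa}(x_2)e_1+e_2$ is, and this is equivalent to \eqref{split}.
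\end{proof}

\begin{lemma}\label{poly}
If $M$ does not split at $0$, then $\fg$ consists of polynomial fields and $\fl\otimes\CC$ contains no matrix of rank $1$.
\end{lemma}

\begin{proof}
Let $(\lambda,v,v')$ satisfy \eqref{weight}, with $\lambda\ne0$ and $(v,v')\ne0$. If $\lambda$ is real or imaginary, then the real or imaginary part of the field in \eqref{weight} is a splitting field. So there are no nonzero real or imaginary weights. The triples $(\bar\lambda,\bar v,\bar v')$ and $(-\bar\lambda,\bar v',\bar v)$ also satisfy \eqref{weight}. Since $\lambda\pm\bar\lambda$ are not weights, the corresponding eigenvectors commute with the original one. In the first components this reads
$$
\bar\lambda(v)\bar v=\lambda(\bar v)v,\qquad-\bar\lambda(v)\bar v'=\lambda(\bar v')v.
$$
As $\bar v,\bar v'$ are independent, $\bar\lambda(v)=0$. Then $\lambda(\bar v)=\lambda(\bar v')=0$, contrary to Lemma \ref{null}. Hence $0$ is the only weight.

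A real matrix of rank 1 in $\fl$ gives a splitting field with $\delta=0$, so there is no such matrix. Suppose that a complex field $Z=\lambda(x)v+v'$ with $\lambda\otimes v\ne0$ is tangent to $S$. Taking real and imaginary parts shows that neither $\lambda$ nor $v$ is proportional to a real form or vector. By Lemma \ref{null}, the tangent field $[Z,\bar Z]=\bar\lambda(Z)\bar v-\lambda(\bar Z)v$ is nonzero. So its linear part is a nonzero combination of $\lambda\otimes\bar v$ and $\bar\lambda\otimes v$. Therefore $\fl$ meets the 4-dimensional space $\langle\Re\lambda,\Im\lambda\rangle\otimes\langle\Re v,\Im v\rangle$ in dimension at least 3. It then contains a nonzero element of $\Re\lambda\otimes\langle\Re v,\Im v\rangle$, a contradiction.
\end{proof}

\begin{lemma}\label{positive}
Let $\fj\subset\fs$ be a subspace such that the product of the linear parts of any two of its elements, equal or not, is zero. Then evaluation at $0$ is injective on $\fj$. Write $U$ for its image and $Z_u=L_ux+u$, $u\in U$, for the elements of $\fj$. Then $L_uu'=L_{u'}u$, and there is a linear form $\eta$ on $\RR^n$ such that $\langle u,u'\rangle:=\eta(L_uu')$ is positive definite on $U$.
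\end{lemma}

\begin{proof}
Let $Z=Lx+u\in\fj$. By \eqref{basic}, $-\xi(Lu)=h(Z,Z)\ge0$ on $S$. If this function vanishes identically, then $h(\cdot,Z)=0$, so $\xi\circ L$ is a multiple of $\xi$ at each point. As $L^2=0$, we get $\xi\circ L=0$, whence $L=0$ and $Z=0$. Thus we can take for $\eta$ the average of $-\xi$ over $S$, and injectivity follows as well. Finally, $[Z_u,Z_{u'}]=L_{u'}u-L_uu'$ is a constant field tangent to $S$, so it is zero.
\end{proof}

Recall that the prolongation $\fl^{(k)}$ consists of the symmetric $(k+1)$-linear maps $T$ on $\RR^n$, with values in $\RR^n$, such that $T(a_1,\dots,a_k,\cdot)\in\fl$ for all $a_j$. The following is the key step.

\begin{lemma}\label{prolong}
If $M$ does not split at $0$, then $\fl^{(2)}=0$.
\end{lemma}

\begin{proof}
If a complex linear Lie algebra contains no matrix of rank 1, then its prolongations of high order vanish (see \cite{GQS}). So by Lemma \ref{poly} the graded Lie algebra $\fp:=\RR^n\oplus\fl\oplus\fl^{(1)}\oplus\cdots$ is finite-dimensional. It has no component of degree $-2$. Hence $\fl^{(2)}$ lies in the kernel of the Killing form, and thus in the radical. Therefore $[\RR^n,[\RR^n,\fl^{(2)}]]$ is contained in the intersection $\fl_0$ of $\fl$ with the nilradical of $\fp$. The algebra $\fl_0$ acts nilpotently on $\RR^n$ and on $\fl^{(2)}$.

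Suppose that $\fl^{(2)}\ne0$. By Engel's theorem there is $T\ne0$ in $\fl^{(2)}$ annihilated by $\fl_0$. For the matrices $T_{ab}:=T(a,b,\cdot)\in\fl_0$ this means
\begin{equation}\label{inv}
[L,T_{ab}]=T_{La,b}+T_{a,Lb},\qquad L\in\fl_0.
\end{equation}
Let $Y_{ab}=T_{ab}x+c(a,b)$ be the element of $\fs$ with linear part $T_{ab}$, and put
$$
W_0:=\{w\mid T(w,\cdot,\cdot)=0\},\qquad W_1:=\{v\mid T(v,a,b)\in W_0\text{ for all }a,b\}.
$$
By \eqref{inv}, $W_0$ is $\fl_0$-invariant. Engel's theorem applied to $\RR^n/W_0$ gives $W_1\ne W_0$.

The span $\fj$ of the fields $Y_{va}$, $v\in W_1$, $a\in\RR^n$, is therefore nonzero. Its linear parts take values in $W_0$ and vanish on $W_0$, so Lemma \ref{positive} applies, and we use its notation. By \eqref{inv}, for $v\in W_1$ the field $Y_{va}$ commutes with every $Y_{bb'}$. Evaluating the bracket at $0$ gives
$$
T(b,b',c(v,a))=T(v,a,c(b,b'))\in W_0.
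$$
Hence $U\subset W_1$, and consequently
\begin{equation}\label{TL}
c(u,a)\in U,\qquad T_{ua}=L_{c(u,a)}\qquad(u\in U,\ a\in\RR^n).
\end{equation}

Consider on $U$ the symmetric trilinear form $\gamma(u,u',u''):=\eta(T(u,u',u''))=\langle c(u,u'),u''\rangle$. We claim that $\gamma\ne0$. If $v\in W_1$ and $Y_{va}\ne0$, then $\eta(T(v,a,c(v,a)))>0$ by Lemma \ref{positive}. So $Y_{ua}\ne0$ for $u:=c(v,a)\in U$. In the same way $Y_{uu'}\ne0$ for $u':=c(u,a)\in U$, and then $\gamma(u,u',c(u,u'))>0$.

We now use a device familiar from submanifold geometry (cf.\ \cite{Ej}). Let $u$ maximize $\gamma(u,u,u)$ on the unit sphere of $U$, with maximum $\mu>0$, and put $C:=c(u,\cdot):\RR^n\to U$. The restriction of $C$ to $U$ is self-adjoint. The first and second derivative tests show that $Cu=\mu u$ and that the eigenvalues of $C$ on the orthogonal complement of $u$ in $U$ are at most $\mu/2$. Thus $C-\mu$ has rank $n-1$ on $\RR^n$. By \eqref{TL}, for every $b\in\RR^n$,
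$$
\mu L_ub=T(u,u,b)=T(u,b,u)=L_{Cb}u=L_uCb.
$$
So the nonzero matrix $L_u\in\fl$ vanishes on a hyperplane. This contradicts Lemma \ref{poly}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection*{Rigidity in the absence of splitting}
Suppose that $M$ does not split at $0$. Then $\fg$ consists of polynomial fields. If one of them had degree at least 3, then differentiation and \eqref{parity} would give $X\in\fg^+$ of degree 3, and $X'''$ would be a nonzero element of $\fl^{(2)}$. Hence all fields in $\fg$ have degree at most 2, and $\fg^+=\fs$.

Let $X$ be as in (A). It has degree at most 3, and $X''(a,b)\in\fs$ for all $a,b\in\RR^n$. Thus $X'''\in\fl^{(2)}=0$. The fields $X''(a,b)$ are then constant, hence zero. This proves (A). If $\fb\in G\fa\cap\cT_0$, then $(\ad\fb)^3=0$. So in the tube realization defined by $\fb$ all fields have degree at most 2, and (B) follows from \eqref{parity} and the inclusion $\fg^-\subset\fa+\fk$, applied in that realization. Therefore Lemma \ref{open} is available.

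\begin{lemma}\label{fixed}
If $\fb\in\cT$ and $[\fa,\fb]\subset\fb$, then $\fb\in K\fa$.
\end{lemma}

\begin{proof}
Write $\fa\cap\fb=iW$. The linear part of any affine field in $\fb$ takes values in $W$ and vanishes on $W$. So Lemma \ref{positive} applies to the space $\fj$ of $\fs$-components of these fields.

We first show that $\fb$ consists of affine fields. By \eqref{parity}, any $X\in\fb$ has the form $\frac i2R(z,z)+Nz+X_0$, where $R$ is real and symmetric. Write $N=N_1+iN_2$ with $N_1,N_2$ real. For $y\in\RR^n$ we have
$$
b_y:=-[iy,X]=R(y,z)-iNy\in\fb.
$$
Thus $R$ takes values in $W$. Since $b_y=0$ for $y\in W$, both $R$ and $N$ vanish on $W$. The relations $[b_y,b_{y'}]=0$ give $R(N_jy,y')=R(y,N_jy')$. Evaluating $[b_y,X]=0$ at the origin gives $N^2y\in W\otimes\CC$. Hence $N_1^2=N_2^2$ and $N_1N_2=-N_2N_1$ on $\RR^n/W$. As $R(y,x)+N_2y\in\fj$, the number $q(y):=\eta(R(y,N_2y))$ is positive unless $R(y,\cdot)=0$. But
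$$
q(N_1y)+q(N_2y)=\eta\bigl(R(y,(N_1N_2N_1+N_2^3)y)\bigr)=0.
$$
So $R(N_2y,\cdot)=0$. Then $q(y)=0$ for all $y$, and $R=0$.

It follows that $\dim U+\dim W=n$. Since $L_uW=0$ and $L_uu\ne0$ for $u\ne0$, we have $\RR^n=W\oplus U$. Therefore
$$
\fb=iW\oplus\{Z_u+iJu\mid u\in U\}
$$
for some endomorphism $J$ of $U$. Put $Q(u,u'):=L_uu'\in W$. Commutativity of $\fb$ gives $Q(Ju,u')=Q(u,Ju')$, so $J$ is self-adjoint for $\langle\,,\rangle$. Write $J=\cot\Theta$, where $\Theta$ is a real polynomial in $J$ with eigenvalues in $(0,\pi)$. Denoting by $z_U$ the component of $z$ in $U\otimes\CC$, set
$$
V(z):=i\Theta z_U+\tfrac i2Q(\Theta z_U,z_U).
$$
This field is modeled on the rotations of a Siegel domain of the second kind. We have $\Re V(x+iy)=-Z_{\Theta y_U}(x)$, so $V\in\fk$. Moreover,
$$
[V,iW]=0,\qquad[V,iu]=Z_{\Theta u},\qquad[V,Z_u]=-i\Theta u.
$$
Thus $\exp(\ad V)$ fixes $iW$ and sends $iu$ to $Z_{(\sin\Theta)u}+i(\cos\Theta)u$. It therefore maps $\fa$ onto $\fb$.
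\end{proof}

Let $\fb\in\cT$. The Pl\"ucker coordinates of $\exp(t\ad ie_1)\fb$ are polynomials in $t$, so this curve has a limit as $t\to\infty$, and the limit is normalized by $ie_1$. Repeating this with $ie_2,\dots,ie_n$, we find in the closure of $\exp(\ad\fa)\fb$ an algebra $\fb_\infty$ normalized by $\fa$. By Lemma \ref{fixed}, $\fb_\infty\in K\fa$. Since $G\fa$ is open, we conclude that
\begin{equation}\label{orbit}
\cT=G\fa.
\end{equation}
If $\Delta_\fb$ is a nonzero constant, then $\exp(\ad\fa)\fb\cup\{\fb_\infty\}$ is a connected subset of $\cT_0$. By Lemma \ref{open},
\begin{equation}\label{const}
\Delta_\fb=\text{const}\ne0\quad\Longrightarrow\quad\fb\in K\fa.
\end{equation}

It remains to reduce an arbitrary $\fb\in\cT_0$ to this case. Identify a polynomial $P$ with the $n$-vector field $P\,\partial_1\wedge\dots\wedge\partial_n$, and let $\fg$ act by Lie derivatives. The determinant map $\Lambda^n\fg\to\CC[z]$ is equivariant. So the complex $\fg$-module $\cP$ generated by $1$ is finite-dimensional, and by \eqref{orbit} every $\Delta_\fb$, $\fb\in\cT$, is a nonzero element of $\cP$. Each nonzero submodule of $\cP$ is closed under differentiation and so contains $1$. Hence $\cP$ is irreducible, and the image of $\fg$ in $\mathfrak{gl}(\cP)$ is reductive, with center acting by scalars.

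Let $m$ be the largest degree occurring in $\cP$. By \eqref{const} we may assume $m>0$. For generic $e\in\fa$ one has $e^m\cP=\CC\cdot1$ and $e^{m+1}\cP=0$. We use the Jacobson--Morozov theorem and Morozov's lemma (see \cite[Chapter III]{J}): in a semisimple Lie algebra, a nonzero nilpotent element $e$ belongs to an $\mathfrak{sl}_2$-triple, and any $H$ in the image of $\ad e$ with $[H,e]=2e$ can serve as its neutral element. Thus there is $Y\in\fg$ such that $H:=[e,Y]$ satisfies $[H,e]=2e$ on $\cP$. Since $[e,\fg^+]\subset\fa$ commutes with $e$, we may take $Y\in\fg^-$. Then $H\in\fg^+=\fs$. By the representation theory of $\mathfrak{sl}_2$, the operator $H$ is diagonalizable on $\cP$ with integer eigenvalues, and the eigenspace of its largest eigenvalue is $e^m\cP=\CC\cdot1$. Let $\pi$ be the spectral projection onto this line.

Now let $\fb\in\cT_0$. The translates of $\Delta_\fb$ span a space containing $1$, so the polynomial $y\mapsto\pi(\Delta_\fb(\cdot+iy))$ is nonzero. Choose $y$ outside its zero set, satisfying the conclusion of Lemma \ref{path} for the flow of $H$, and so small that $\fb_{0,y}\in K\fb$. The line spanned by $\Delta_{\fb_{s,y}}=e^{sH}\Delta_\fb(\cdot+iy)$ tends to $\CC\cdot1$ as $s\to+\infty$. Hence any accumulation point $\fb_*\in\cT$ of $\fb_{s,y}$ has nonzero constant determinant, and $\fb_*\in K\fa$ by \eqref{const}. The set $\{\fb_{s,y}\mid s\ge0\}\cup\{\fb_*\}$ is connected and lies in $\cT_0$, so $\fb\in K\fa$. By Lemma \ref{real}, $M$ is affinely rigid at $0$.

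\subsection*{Non-rigidity in the presence of splitting}
Let $S$ be given by \eqref{split}. Keep $F$ and $\kappa$ fixed, let $\beta$ vary, and denote the resulting tubes by $M^\beta$. Equation \eqref{psi} gives $(\log\psi'')''=2\kappa\psi''$. So the metric $\psi_{\beta,\kappa}''(x_2)|dz_2|^2$ has constant curvature $-\kappa$. For any $\beta,\tilde\beta$ there is therefore a holomorphic local isometry $w(z_2)$ between the two metrics, with $w(0)=0$. Comparing Laplacians, we get
$$
\psi_{\tilde\beta,\kappa}(\Re w(z_2))-\psi_{\beta,\kappa}(x_2)=\Re\chi(z_2)
$$
with $\chi$ holomorphic and $\chi(0)=0$. The map $z\mapsto(z_1+\chi(z_2),w(z_2),z_3,\dots,z_n)$ takes $(M^\beta,0)$ to $(M^{\tilde\beta},0)$. We show that these germs are not all affinely equivalent to $(M,0)$.

\noindent{\bf Case 1:} $\kappa\ne0$. For large $\beta$ we have $\delta=\beta^2/4-\kappa>0$. Taking $\lambda=\sqrt\delta\,x_2$, we can write \eqref{Z} as $\zeta(\lambda(x))$ with $\zeta''=\zeta$ and
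$$
\frac{\lambda(\zeta'(0))}{\lambda(\zeta(0))}=-\frac\beta{\sqrt{\beta^2-4\kappa}}.
$$
This ratio takes infinitely many values. On the other hand, for a splitting field of $S$ with $\zeta''=\zeta$, the form $\lambda$ is one of the finitely many weights, by \eqref{weight}. By Lemma \ref{splitting} the linear map $\zeta\mapsto\lambda(\zeta(0))$ is injective on the fields with a given $\lambda$, so $\lambda$ determines $\zeta$ up to a factor. Hence only finitely many ratios occur for $S$.

\noindent{\bf Case 2:} $\kappa=0$. The equivalence $M^0\to M^\beta$ is given by $w=\frac2\beta\log(1+\beta z_2/2)$ and tends to the identity as $\beta\to0$. Let $B^\beta(y)$ be the pull-back of the field $iy$ to $M^0$, so that $B^\beta(y)\to B^0(y)$. Let $\nu(\beta)$ be the maximum over $y$ of the number of nonzero eigenvalues of $\ad B^\beta(y)$, counted with multiplicity. This is an affine invariant of $(M^\beta,0)$. Fix $y$ with $y_2\ne0$ at which $\nu(0)$ is attained. For small $\beta\ne0$, the operator $\ad B^\beta(y)$ has $\nu(0)$ eigenvalues bounded away from zero. By \eqref{weight} and \eqref{Z} it also has the small eigenvalue $i\beta y_2/2$. Hence $\nu(\beta)>\nu(0)$.

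This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{rankone}}\label{proofrank}

A hypersurface of constant Levi rank 1 is pseudoconvex. If $M$ split at some point, an open piece of $S$ would be a graph $x_1=\psi(x_2)+\rho(x_3,\dots,x_n)$. The rank condition would force $\rho$ to be affine, and this piece would be a cylinder. So $M$ is rigid at every point by Theorem \ref{main}.

If $\fg$ consists of affine fields, then \eqref{orbit} gives $\cT=\{\fa\}$. In this case every CR-isomorphism of $(M,0)$ onto a tube germ has the form \eqref{aff}. The remaining case is covered by the next lemma.

\begin{lemma}\label{light}
If $\fg$ contains a non-affine field, then $n=3$ and the germ of $S$ lies in an affine image of the light cone.
\end{lemma}

\begin{proof}
The Gauss map of $S$ has rank 1. So the affine tangent hyperplanes form a one-parameter family $\{u(t,x)=0\}$, $t\in I$, where $u$ is affine in $x$. Its linear part $\xi(t)$ defines an immersed projective curve. Put $u_j:=\partial^ju/\partial t^j$. The hypersurface $S$ is swept out by open subsets of the planes $\Pi_t:=\{u_0=u_1=0\}$. Since $M$ is nowhere cylindrical, the Wronskian of $\xi(t)$ is nonzero on a dense open subset of $I$. Let $I_0$ be a component of this subset. For $t\in I_0$ the functions $u_0,\dots,u_{n-1}$ are affine coordinates, and
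$$
\xi^{(n)}=\sum_{j<n}q_j(t)\xi^{(j)},\qquad u_n=\sum_{j<n}q_j(t)u_j+\varepsilon(t).
$$

By Section \ref{proofmain}, $\fg^-$ contains a field $iP$, where $P$ is real and of degree 2. Tangency means that $\xi(t)\circ P'(x)=0$ for $x\in\Pi_t$. Therefore
$$
\Phi:=\xi(t)(P(x))=au_0^2+bu_0u_1+cu_1^2+d,
$$
with coefficients depending smoothly on $t$. As a function of $t$, it satisfies $\Phi^{(n)}=\sum q_j\Phi^{(j)}$. We expand this identity in $u_0,\dots,u_{n-1}$, giving $u_j$ weight $j$. Differentiation raises weight by at most 1, and substitution for $u_n$ lowers it. If $n\ge4$, the coefficient of $u_3u_{n-1}$ gives $c=0$. For any $n\ge3$, if $c=0$ on an interval, then the coefficients of $u_2u_{n-1}$ and $u_1u_{n-1}$ give in turn $b=0$ and $a=0$ there. This would make $P$ affine. Hence $n=3$, and $c\ne0$ on a dense subset of $I_0$.

Multiplying $u$ by a function of $t$, we arrange that $q_2=0$ on $I_0$, and we write $q:=q_1$. The coefficients of $u_2$, $u_2^2$, $u_1u_2$, $u_0u_2$, $u_1^2$ now give successively
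\begin{gather*}
c\varepsilon=0,\qquad b=-2c',\qquad a=2c''-qc,\\
c'''=qc'+(q'-q_0)c,\qquad c'''=qc'+(5q_0-2q')c.
\end{gather*}
Thus $\varepsilon=0$ and $q'=2q_0$ on $I_0$. It follows that the polynomial $u_1^2-2u_0u_2+qu_0^2$ in $x$ does not depend on $t\in I_0$. Its zero set is a nondegenerate quadratic cone that contains the lines $\Pi_t$ and is tangent to the planes $\{u_0=0\}$. In particular, on $I_0$ the immersed curve $[\xi(t)]$ lies on a nondegenerate conic. By continuity it cannot have an inflection at an endpoint of $I_0$ in $I$, so the Wronskian would not vanish at such a point. Hence $I_0=I$.
\end{proof}

Let $f:M\to M'$ be a CR-isomorphism not of the form \eqref{aff}. Since $f$ extends holomorphically and $M$ is connected, no germ of $f$ has this form. By Lemma \ref{light}, $n=3$ and $S$ is locally contained in affine images of the light cone. Being connected and smooth, $S$ lies in one half of a single such cone. The same applies to $M'$, and Theorem \ref{rankone} is proved.\qed

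\begin{remark}\label{ranks}
For every $k$ with $2\le k\le n-1$ there are non-rigid pseudoconvex nowhere cylindrical tubes of constant Levi rank $k$ in $\CC^n$. Put $m:=n-k$. For $s\in\RR^m$ near $0$, let $\rho(s)$ be the maximum of $ts_1+\dots+t^ms_m-t^2$ over $t$ near $0$. This function is convex, its gradient is $(t,\dots,t^m)$ at the maximizing $t$, and its Hessian has rank 1. The tube over $x_1=x_2^2+\dots+x_k^2+\rho(x_{k+1},\dots,x_n)$ splits and has the required properties.
\end{remark}

\begin{remark}\label{indefinite}
The criterion of Theorem \ref{main} fails for indefinite Levi forms. The map $z\mapsto(z_1-\frac32z_2^2,\,z_2,\,z_3-\frac12z_2^3)$ takes the tube over $x_3=x_1x_2+x_2^4$ to the tube over $x_3=x_1x_2+x_2^3+x_2^4$. The two germs at $0$ are not affinely equivalent, because the cubic term is divisible by the quadratic one only for the first surface. Suppose that the first tube splits at $0$. Being Levi nondegenerate, it then has as its base the graph of a function $\psi(s)+\rho(t)$. Since the base is ruled, $(\psi''')^2/(\psi'')^3\equiv-(\rho''')^2/(\rho'')^3$. Divisibility gives $\psi'''(0)=\rho'''(0)=0$, so both sides vanish identically and the base is a quadric, which is false. Outside the conical case, we leave question $(*)$ open for indefinite Levi forms.
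\end{remark}

\end{document}
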